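\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\Hm}{\mathscr{H}^{-1}(\Omega)}
\newcommand{\BM}{\mathcal{BM}(\Omega)}
\newcommand{\X}{\mathbf{X}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\yinf}{\mathscr{Y}^\infty}
\newcommand{\yinfb}{\overline{\mathscr{Y}}^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Weak vorticity formulation by duality]{A duality proof of the weak vorticity formulation for the 2D Euler equations in exterior domains}
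\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns ideal planar flow around finitely many smooth obstacles, with vorticity a bounded measure of arbitrary sign. Iftimie, Lopes Filho, Nussenzveig Lopes and Sueur proved that, for such flows, the weak velocity formulation of the Euler equations is equivalent to a weak formulation for the vorticity and the boundary circulations. We give a short proof of their theorem, under the same hypotheses. The vorticity is never approximated, and no estimate of the Green's function with both arguments near the boundary is needed. We show that integrating the symmetrized Biot--Savart kernel once against the vorticity produces a continuous function whose rotated gradient is an explicit $L^2$ vector field. The theorem then follows from the Stokes formula applied to this function. The same argument covers boundary-coupled weak solutions.
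\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a planar flow with vortex sheets the velocity $u$ is locally square integrable, while the vorticity $\om$ is only a measure. The momentum equation makes sense for such a flow, but the flux $u\om$ in the vorticity equation does not. Delort proved existence of weak solutions in this class under a sign condition, see \cite{Delort}. In his treatment of Delort's theorem in the full plane, Schochet gave a meaning to the vorticity equation by writing its nonlinear term as the integral of a bounded kernel $H_\varphi(x,y)$ against $\om\otimes\om$, see \cite{Schochet}. This is the \emph{weak vorticity formulation}.

Lopes Filho, Nussenzveig Lopes and Xin carried this formulation to the half-plane and its compact perturbations in \cite{LNX01,LNX06}. The exterior of several obstacles was treated by Iftimie, Lopes Filho, Nussenzveig Lopes and Sueur in \cite{ILNS}. There the circulations around the obstacles are additional unknowns, which may vary in time. The main result of that work, \cite[Theorem 6.1]{ILNS}, states that the velocity and vorticity formulations are equivalent, whatever the sign of $\om$.

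The difficulty lies in an identity, at fixed time, between the nonlinear terms of the two formulations. In \cite{ILNS} it is proved for smooth flows and extended by means of a sequence $\om^n$ of truncated and mollified vorticities. Both sides are quadratic, and each calls for its own convergence argument. The velocities must converge strongly in $L^2$; this is obtained from a Poincar\'e inequality, a uniform bound, weak convergence and convergence of norms. The measures $\om^n\otimes\om^n$ must converge against a discontinuous kernel; this requires tightness and control of the weak limits of $|\om^n|$. The same scheme is used for bounded domains in \cite{ILNS20} and, for locally finite vorticity, by Constantin, Lopes Filho, Nussenzveig Lopes and Vicol in \cite[Lemma 1]{CLNV}.

Our purpose is to replace this scheme by a linear computation. Let $v$ be the velocity given by the Biot--Savart integral, and let $S$ be the symmetric gradient of the test field $\nabla^\perp\varphi$. We integrate the kernel in one variable only and find that
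\[
g(x)=\int_\Om H_\varphi(x,y)\dd\om(y)\qquad\text{satisfies}\qquad \nabla^\perp g=P(Sv),
\]
where $P$ is an orthogonal projection in $L^2$ which fixes $v$. As $\om$ has no atoms, $g$ is continuous, and it can be used as a test function in the relation $\curl v=\om$. This gives $\int g\dd\om=-\int v\cdot Sv$, which is the required identity.

We have not found this argument in the literature, but its ingredients are familiar. The weak definition of circulation and the uniqueness argument of Lemma \ref{unique} come from \cite{ILNS}. The absence of atoms is a basic fact in Delort's theory, see \cite[Lemma 6.3.2]{Chemin}. Our Stokes formula is an elementary case of the principle that the $H^{-1}$--$H^1_0$ pairing with a measure is an integral, see Brezis and Browder \cite{BB}. The use of duality for elliptic problems with measure data goes back to \cite{LSW}. We prove what we need of all this, and take for granted only the three classical facts listed in Section 2.

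The article is organized in the following way. Section 2 fixes notation and bounds the kernel. In Section 3 we prove the Stokes formula and use it to recover velocity from vorticity and circulations. In Section 4 we state and prove the equivalence theorem. Section 5 extends it to boundary-coupled weak solutions, and Section 6 contains closing comments. The Appendix is used only in Section 5.

\section{The Green's function and the symmetrized kernel}

Here we describe the setting and prove the one kernel estimate on which the main theorem depends.

Let $\Om$ be the complement in $\R^2$ of $k\geq1$ disjoint obstacles, each the closure of a bounded, smooth, simply connected domain. Their boundaries $\Gamma_1,\dots,\Gamma_k$ are oriented counterclockwise. We write $(a,b)^\perp=(-b,a)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. We use the following spaces:
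\begin{itemize}
\item $\BM$, the bounded signed measures on the open set $\Om$;
\item $L^2_\sigma$, the divergence free fields in $L^2(\Om)$ which are tangent to $\partial\Om$;
\item $C^\infty_{c,\sigma}$, the smooth divergence free fields with compact support in $\Om$;
\item $\Hm=\curl L^2_\sigma$, normed by $\inf\{\|v\|_{L^2}\,;\ v\in L^2_\sigma,\ \curl v=\om\}$;
\item $\yinf$, the functions in $C^\infty(\overline\Om)$ which have bounded support and are constant near each $\Gamma_j$.
\end{itemize}
The map $\nabla^\perp:\yinf\to C^\infty_{c,\sigma}$ is a bijection. To invert it, extend the field by zero to $\R^2$ and take the stream function which vanishes for large $|x|$.

An inversion centered inside an obstacle maps $\widehat\Om=\overline\Om\cup\{\infty\}$ onto the closure of a smooth bounded domain and preserves harmonic functions. Smoothness at $\infty$ refers to this coordinate. In particular, a smooth function on $\widehat\Om$ is bounded and has gradient $O(|x|^{-2})$, and bounded harmonic functions in $\Om$ obey the maximum principle. We rely on the following classical facts.

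\smallskip
\noindent(F1) \emph{The Dirichlet problem}, see \cite[Chapters 2 and 6]{GT}. The Green's function $G(x,y)$ of $\Om$ is symmetric, is smooth on $\Om\times\widehat\Om$ off the diagonal, and vanishes for $y\in\partial\Om$. The difference $G(x,y)-\frac1{2\pi}\log|x-y|$ is smooth on $\Om\times\Om$ and harmonic in each variable. For $f\in C_c^\infty(\Om)$, the function $G[f]=\int_\Om G(\cdot,y)f(y)\dd y$ is smooth on $\widehat\Om$, vanishes on $\partial\Om$ and has Laplacian $f$. The harmonic measure $\w_j$, that is, the bounded harmonic function equal to $\delta_{j\ell}$ on $\Gamma_\ell$, is smooth on $\widehat\Om$.

\smallskip
\noindent(F2) \emph{Harmonic vector fields}, see \cite[Lemmas 1.5 and 2.14]{Kikuchi}. For each $j$ there is a unique field $\X_j\in C^\infty(\overline\Om)$ which is divergence free, curl free, tangent to $\partial\Om$, vanishes at infinity and has circulation $\delta_{j\ell}$ around $\Gamma_\ell$. Its Laurent expansion gives $\X_j=x^\perp/(2\pi|x|^2)+O(|x|^{-2})$.

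\smallskip
\noindent(F3) \emph{Density}, see \cite[Section III.2]{Galdi}. The closure of $C^\infty_{c,\sigma}$ in $L^2(\Om)$ is $L^2_\sigma$.

\smallskip
The Biot--Savart kernel is $K(x,y)=\nabla_x^\perp G(x,y)$. Given a test function $\varphi$, we set
\[
H_\varphi(x,y)=\frac12\bigl(\nabla\varphi(x)\cdot K(x,y)+\nabla\varphi(y)\cdot K(y,x)\bigr)
\]
for $x\in\overline\Om$, $y\in\Om$, $x\neq y$, and $H_\varphi=0$ on the diagonal.

\begin{lemma}\label{kernel}
For distinct $x,y\in\Om$ we have
\begin{equation}\label{split}
K(x,y)=\frac{(x-y)^\perp}{2\pi|x-y|^2}+R(x,y),\qquad |R(x,y)|\leq\frac1{2\pi\dist(x,\partial\Om)}.
\end{equation}
If $\varphi\in\yinf$, then $H_\varphi$ is bounded and, for each $y\in\Om$, the function $H_\varphi(\cdot,y)$ is continuous on $\overline\Om\setminus\{y\}$ and vanishes on $\partial\Om$.
\end{lemma}

\begin{proof}
By (F1), $R(x,\cdot)$ is bounded and harmonic in $\Om$, and $K(x,\cdot)=0$ on $\partial\Om$. So the bound on $R$ holds for $y\in\partial\Om$, and hence for all $y$ by the maximum principle.

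Let $L$ be the Lipschitz constant of $\nabla\varphi$ extended by zero to $\R^2$, so that $|\nabla\varphi|\leq L\dist(\cdot,\partial\Om)$. Each of the three terms in
\[
2H_\varphi=\bigl(\nabla\varphi(x)-\nabla\varphi(y)\bigr)\cdot\frac{(x-y)^\perp}{2\pi|x-y|^2}
+\nabla\varphi(x)\cdot R(x,y)+\nabla\varphi(y)\cdot R(y,x)
\]
is then bounded by $L/(2\pi)$. Continuity follows from (F1). If $x\in\partial\Om$, then both $\nabla\varphi(x)$ and $K(y,x)$ vanish.
\end{proof}

By \eqref{split}, for every compact set $Q\subset\Om$,
\begin{equation}\label{fubini}
\sup_{y\in\Om}\int_Q|K(x,y)|\dd x<\infty.
\end{equation}
Hence $K[\om]=\int_\Om K(\cdot,y)\dd\om(y)$ is defined in $L^1\loc(\Om)$ for all $\om\in\BM$. For $f\in C_c^\infty(\Om)$ we have $K[f]=\nabla^\perp G[f]$.

\section{Velocity, vorticity and circulation}

In this section we enlarge the class of test functions in the Stokes formula, and we deduce the Biot--Savart law for measures.

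Let $u\in L^1\loc(\Om)$ with $\om=\curl u\in\BM$. The left-hand side below is a linear form in $g\in\yinf$ which vanishes on $C_c^\infty(\Om)$, so it depends only on the $k$ boundary values of $g$. Thus there are unique numbers $\gamma_1,\dots,\gamma_k$ such that
\begin{equation}\label{stokes}
\int_\Om g\dd\om+\int_\Om u\cdot\nabla^\perp g=-\sum_{j=1}^k\gamma_j\,g\big|_{\Gamma_j}
\end{equation}
for all $g\in\yinf$. Following \cite[Lemma 4.2]{ILNS}, we call them the \emph{circulations} of $u$. They are the usual ones if $u$ is smooth up to the boundary.

\begin{lemma}\label{stokeslemma}
Let $u\in L^2(\Om)$ with $\om=\curl u\in\BM$. Then $\om$ has no atoms, and \eqref{stokes} holds for every bounded $g\in C(\overline\Om)$ which is constant on each $\Gamma_j$ and has distributional gradient in $L^2(\Om)$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0;1))$ with $\chi(0)=1$, and recall that $\|\nabla\chi\|_{L^2}$ is invariant under dilations. For $a\in\Om$ and small $r$,
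\[
\Bigl|\int_\Om\chi\Bigl(\frac{x-a}r\Bigr)\dd\om(x)\Bigr|\leq\|\nabla\chi\|_{L^2}\|u\|_{L^2(B(a;r))}.
\]
Letting $r\to0$ gives $\om(\{a\})=0$.

To prove \eqref{stokes}, we subtract an element of $\yinf$ and assume that $g=0$ on $\partial\Om$. The identity $\int g\dd\om=-\int u\cdot\nabla^\perp g$ passes from $g_n$ to $g$ whenever $g_n\to g$ at every point of $\Om$ and $\|g_n\|_{L^\infty}+\|\nabla g_n\|_{L^2}$ is bounded. Indeed, dominated convergence applies on the left, and $\nabla g_n\rightharpoonup\nabla g$ in $L^2$ on the right. Starting from $C^\infty_c(\Om)$, we reach in this way all $g$ with compact support in $\Om$, by mollification; then all $g$ with bounded support, by taking $g_n=\operatorname{sgn}(g)\max(|g|-1/n,0)$; and finally all $g$, by taking $g_n=\chi(\cdot/n)g$.
\end{proof}

Let $\mathscr X$ be the span of $\X_1,\dots,\X_k$. Our velocities lie in
\[
V=L^2_\sigma+\mathscr X,
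\]
which is the space of divergence free fields in $L^2(\Om)+\mathscr X$ tangent to the boundary. It is a Hilbert space, as a quotient of $L^2_\sigma\times\R^k$, and it embeds continuously in $L^2\loc(\overline\Om)$. Note that $\curl V=\Hm$.

\begin{lemma}\label{unique}
If $u\in V$ has zero curl and zero circulations or, equivalently, if $\int_\Om u\cdot\Phi=0$ for all $\Phi\in C^\infty_{c,\sigma}$, then $u=0$.
\end{lemma}

\begin{proof}
The two hypotheses are equivalent by \eqref{stokes}. Write $u=v+\sum_j a_j\X_j$ with $v\in L^2_\sigma$. Then $v$ is curl free with circulations $-a_j$, and Lemma \ref{stokeslemma} with $g=1$ gives $\sum_j a_j=0$. So $u\in L^2_\sigma$ by (F2), and $u=0$ by (F3).
\end{proof}

Let $P$ be the orthogonal projection of $L^2(\Om;\R^2)$ onto the closure of $\nabla^\perp C_c^\infty(\Om)$. Its range is contained in $L^2_\sigma$, and its kernel consists of the curl free fields. We have
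\begin{equation}\label{proj}
P\xi=\nabla^\perp G[\curl\xi]=K[\curl\xi]\qquad\text{for }\xi\in C_c^\infty(\Om;\R^2).
\end{equation}
Indeed, $\nabla^\perp G[\curl\xi]$ has the same curl as $\xi$, and it is orthogonal to the curl free fields by Lemma \ref{stokeslemma}.

\begin{proposition}\label{recover}
Let $\om\in\BM\cap\Hm$. Then $K[\om]$ lies in the range of $P$ and $\|K[\om]\|_{L^2}\leq\|\om\|_{\Hm}$. Given $\gamma_1,\dots,\gamma_k\in\R$, there is exactly one $u\in V$ with curl $\om$ and circulations $\gamma_j$, namely
\begin{equation}\label{BS}
u=K[\om]+\sum_{j=1}^k\alpha_j\X_j,\qquad \alpha_j=\gamma_j+\int_\Om\w_j\dd\om.
\end{equation}
\end{proposition}

\begin{proof}
Take any $\tilde v\in L^2_\sigma$ with curl $\om$ and put $v=P\tilde v$, so that $\curl v=\om$. For $\xi\in C_c^\infty(\Om;\R^2)$, relation \eqref{proj} and Lemma \ref{stokeslemma} give
\[
\int_\Om v\cdot\xi=\int_\Om v\cdot P\xi=-\int_\Om G[\curl\xi]\dd\om
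=\int_\Om\int_\Om K(x,y)\cdot\xi(x)\dd x\dd\om(y).
\]
By \eqref{fubini} and Fubini's theorem, $v=K[\om]$. The norm bound follows, since $\tilde v$ was arbitrary.

The field $\nabla^\perp\w_j\in L^2(\Om)$ is curl free, hence orthogonal to $v$. Lemma \ref{stokeslemma} with $g=\w_j$ therefore shows that $v$ has circulation $-\int_\Om\w_j\dd\om$ around $\Gamma_j$. So \eqref{BS} has the prescribed curl and circulations. Uniqueness is Lemma \ref{unique}.
\end{proof}

\section{Weak vorticity formulation}

We now come to the equivalence theorem. We first recall the velocity formulation.

\begin{definition}
A field $u\in L^\infty\loc([0,\infty);L^2\loc(\overline\Om))\cap C([0,\infty);\mathscr D'(\Om))$ is a weak solution of the Euler equations with initial data $u_0$ if it is divergence free and tangent to $\partial\Om$ at every time, and if
\begin{equation}\label{weakvel}
\int_0^\infty\!\!\int_\Om\bigl(u\cdot\partial_t\phi+(u\otimes u):\nabla\phi\bigr)\dd x\dd t+\int_\Om u_0\cdot\phi(0,\cdot)\dd x=0
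\end{equation}
for all divergence free $\phi\in C_c^\infty([0,\infty)\times\Om;\R^2)$.
\end{definition}

As usual, we identify functions of time which agree almost everywhere, and measurability of a measure-valued map is meant in the weak-$*$ sense. The space $C_c^\infty([0,\infty);\yinf)$ consists of the $\varphi\in C_c^\infty([0,\infty)\times\overline\Om)$ whose spatial gradient has compact support in $[0,\infty)\times\Om$. With $\alpha_j=\alpha_j(t)$ as in \eqref{BS}, the weak vorticity formulation is the identity
\begin{multline}\label{weakvort}
\int_0^\infty\Bigl(\int_\Om\partial_t\varphi\dd\om+\sum_{j=1}^k\gamma_j\,\partial_t\varphi\big|_{\Gamma_j}\Bigr)\dd t
+\int_\Om\varphi(0,\cdot)\dd\om_0+\sum_{j=1}^k\gamma_{j,0}\,\varphi(0,\cdot)\big|_{\Gamma_j}\\
+\int_0^\infty\Bigl(\iint_{\Om\times\Om}H_\varphi\dd\om(x)\dd\om(y)+\sum_{j=1}^k\alpha_j\int_\Om\X_j\cdot\nabla\varphi\dd\om\Bigr)\dd t=0.
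\end{multline}
The following result is \cite[Theorem 6.1]{ILNS}.

\begin{theorem}\label{main}
Let $u_0\in V$ have vorticity $\om_0\in\BM$ and circulations $\gamma_{j,0}$. Let $u\in L^\infty\loc([0,\infty);V)$ be a weak solution with initial data $u_0$ such that $\om=\curl u\in L^\infty\loc([0,\infty);\BM)$. Then the circulations $\gamma_j$ of $u$ belong to $L^\infty\loc([0,\infty))$, and \eqref{weakvort} holds for all $\varphi\in C_c^\infty([0,\infty);\yinf)$.

Conversely, take $\om_0\in\BM\cap\Hm$ and $\gamma_{1,0},\dots,\gamma_{k,0}\in\R$. Assume that
\[
\om\in L^\infty\loc([0,\infty);\BM\cap\Hm)\quad\text{and}\quad\gamma_1,\dots,\gamma_k\in L^\infty\loc([0,\infty))
\]
satisfy \eqref{weakvort} for all $\varphi\in C_c^\infty([0,\infty);\yinf)$. Define $u(t)$ and $u_0$ from these data by \eqref{BS}. Then $u\in L^\infty\loc([0,\infty);V)$, and $u$ is a weak solution with initial data $u(0)=u_0$.
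\end{theorem}

The theorem reduces to an identity in which time plays no role.

\begin{proposition}\label{propid}
Let $u\in V$ with $\om=\curl u\in\BM$, and let $\alpha_j$ be as in \eqref{BS}. For all $\varphi\in\yinf$,
\begin{equation}\label{identity}
\int_\Om(u\otimes u):\nabla\nabla^\perp\varphi
=-\iint_{\Om\times\Om}H_\varphi\dd\om(x)\dd\om(y)-\sum_{j=1}^k\alpha_j\int_\Om\X_j\cdot\nabla\varphi\dd\om.
\end{equation}
\end{proposition}

We first deduce the theorem and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{main}]
In the direct statement, $\gamma_j\in L^\infty\loc$ follows from \eqref{stokes} with a fixed $g\in\yinf$ equal to $\delta_{j\ell}$ near $\Gamma_\ell$. In the converse, $u$ is locally essentially bounded in $V$ by Proposition \ref{recover}. It is also measurable, because $\int K[\om]\cdot\nabla^\perp\theta=-\int\theta\dd\om$ is measurable in $t$ for $\theta\in C_c^\infty(\Om)$, and these fields $\nabla^\perp\theta$ are dense in the range of $P$.

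In both cases, put $\phi=\nabla^\perp\varphi$. This is a bijection between the two classes of test functions. Apply \eqref{stokes} to the two linear terms of \eqref{weakvel}, and apply \eqref{identity}, at almost every time, to the quadratic term. We find that the left-hand sides of \eqref{weakvel} and \eqref{weakvort} are opposite, so the two identities are equivalent.

For the converse, it remains to choose a representative of $u$ which is continuous in time. This is standard. For $\Phi\in C^\infty_{c,\sigma}$, relation \eqref{weakvel} shows that $\int u(t)\cdot\Phi$ agrees almost everywhere with the continuous function
\[
\ell_\Phi(t)=\int_\Om u_0\cdot\Phi+\int_0^t\!\!\int_\Om(u\otimes u):\nabla\Phi.
\]
For each $t\geq0$, let $\tilde u(t)$ be a weak cluster point in $V$ of the averages $n\int_t^{t+1/n}u$. Then $\int\tilde u(t)\cdot\Phi=\ell_\Phi(t)$ for all $\Phi$, and by Lemma \ref{unique} these relations determine $\tilde u(t)$. In particular $\tilde u(0)=u_0$. The map $\tilde u$ is locally bounded and equals $u$ at Lebesgue points. If $t_n\to t$, every weak cluster point of $\tilde u(t_n)$ satisfies the relations which determine $\tilde u(t)$. So $\tilde u$ is weakly continuous in $V$, hence continuous in $\mathscr D'(\Om)$.
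\end{proof}

\begin{proof}[Proof of Proposition \ref{propid}]
The left-hand side of \eqref{identity} is $\int u\cdot Su$, where $S$ is the symmetric part of $\nabla\nabla^\perp\varphi$:
\[
2S=\begin{pmatrix}-2\partial_{12}\varphi&\partial_{11}\varphi-\partial_{22}\varphi\\ \partial_{11}\varphi-\partial_{22}\varphi&2\partial_{12}\varphi\end{pmatrix}.
\]
For a smooth divergence free field $z$, the product rule gives
\[
2Sz=\nabla^\perp(z\cdot\nabla\varphi)+\nabla(z\cdot\nabla^\perp\varphi)-(\curl z)\nabla\varphi.
\]
Since $\nabla\varphi$ has compact support in $\Om$, every $U\in V$ with $\curl U=\om$ therefore satisfies
\begin{equation}\label{mixed}
2\int_\Om U\cdot Sz=-\int_\Om z\cdot\nabla\varphi\dd\om-\int_\Om(\curl z)\,U\cdot\nabla\varphi.
\end{equation}

By Proposition \ref{recover}, $u=v+h$ with $v=K[\om]=Pv$ and $h=\sum_j\alpha_j\X_j$. Using \eqref{mixed} with $z=h$, once for $U=u$ and once for $U=v$, we get
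\[
\int_\Om u\cdot Su-\int_\Om v\cdot Sv=\int_\Om(u+v)\cdot Sh=-\int_\Om h\cdot\nabla\varphi\dd\om.
\]
This is the last term of \eqref{identity}. To compute $\int v\cdot Sv$, we introduce
\[
g(x)=\int_\Om H_\varphi(x,y)\dd\om(y),\qquad x\in\overline\Om.
\]
By Lemma \ref{stokeslemma} applied to $v$, the measure $\om$ has no atoms. Lemma \ref{kernel} and dominated convergence then show that $g$ is bounded, continuous on $\overline\Om$, and zero on $\partial\Om$.

Let $\xi\in C_c^\infty(\Om;\R^2)$ and $f=\curl\xi$. We use \eqref{mixed} with $U=v=K[\om]$ and $z=P\xi=K[f]$:
\[
\int_\Om P(Sv)\cdot\xi=\int_\Om v\cdot SP\xi
=-\frac12\int_\Om K[f]\cdot\nabla\varphi\dd\om-\frac12\int_\Om fK[\om]\cdot\nabla\varphi
=-\int_\Om g\curl\xi.
\]
The last step is Fubini's theorem for the measure $f(x)\dd x\dd\om(y)$. It applies to the first term in the definition of $H_\varphi$ by \eqref{fubini}, and to the second because their sum is bounded. We have thus shown that
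\begin{equation}\label{key}
\nabla^\perp g=P(Sv)\in L^2(\Om)
\end{equation}
in the sense of distributions. So $g$ is admissible in Lemma \ref{stokeslemma}, and
\[
\iint_{\Om\times\Om}H_\varphi\dd\om(x)\dd\om(y)=\int_\Om g\dd\om=-\int_\Om v\cdot P(Sv)=-\int_\Om v\cdot Sv.
\]
This proves \eqref{identity}, and with it Theorem \ref{main}.
\end{proof}

\section{Boundary-coupled weak solutions}

The notion of boundary-coupled weak solution, which originates in \cite{LNX01}, allows test functions whose gradient does not vanish at the boundary. Let $\yinfb$ be the space of functions in $C^\infty(\overline\Om)$ which have bounded support and are constant on each $\Gamma_j$. Our proof applies to this class too, and so recovers \cite[Proposition 6.2 and Theorem 8.1]{ILNS}.

\begin{theorem}\label{coupled}
Proposition \ref{propid} holds for all $\varphi\in\yinfb$. Theorem \ref{main} remains true if \eqref{weakvort} is required for all $\varphi\in C_c^\infty([0,\infty)\times\overline\Om)$ with $\varphi(t,\cdot)\in\yinfb$, and \eqref{weakvel} for all divergence free $\phi\in C_c^\infty([0,\infty)\times\overline\Om;\R^2)$ tangent to $\partial\Om$.
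\end{theorem}

\begin{proof}
We go through the places where the vanishing of $\nabla\varphi$ near $\partial\Om$ was used.

The map $\varphi\mapsto\nabla^\perp\varphi$ is still a bijection between the test classes. Indeed, a tangent divergence free field has no flux through any $\Gamma_j$, so it has a stream function, and that function is constant on each $\Gamma_j$.

Formula \eqref{stokes} holds for $g\in\yinfb$ and for $u\in V$ with curl in $\BM$. For the $L^2$ part of $u$ this is Lemma \ref{stokeslemma}, and for the fields $\X_j$ it is the classical Stokes formula.

Relation \eqref{mixed} was applied only to $z=h$ and $z=K[f]$, which are smooth on $\overline\Om$ and tangent to $\partial\Om$. For such $z$, the function $z\cdot\nabla\varphi$ vanishes on $\partial\Om$, so \eqref{stokes} applies to it with no boundary term. Also $\int U\cdot\nabla(z\cdot\nabla^\perp\varphi)=0$, since $U$ is divergence free and tangent to the boundary. Hence \eqref{mixed} remains valid.

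Finally, the properties of $H_\varphi$ in Lemma \ref{kernel} hold for $\varphi\in\yinfb$, by Proposition \ref{app} in the Appendix.
\end{proof}

\section{Final remarks}

The nonlinear identity \eqref{identity} was obtained from two applications of Lemma \ref{stokeslemma}, one for each factor of $\om\otimes\om$. The first, with test function $G[\curl\xi]$, gives the Biot--Savart law. The second, with test function $g$, gives the identity itself. Mollification occurs only in the proof of that lemma, where it acts on the test function in a linear identity. This is why weak convergence is enough, and why the sign of $\om$ never matters.

In comparison with \cite{ILNS}, the proof of Theorem \ref{main} dispenses with the approximation result (Proposition 4.8 there), with the Poincar\'e inequality (Lemma 4.7), and with the convergence lemma for tight sequences of measures (Lemma 2.4). It needs no separate theory for smooth flows (Section 3), and Lemma \ref{kernel} takes the place of the kernel estimates up to the boundary (Propositions 2.1 and 2.2 and the Appendix). It also gives the additional information \eqref{key}: although $H_\varphi$ is in general discontinuous, its integral against any $\om\in\BM\cap\Hm$ is a continuous function $g$ with $\|\nabla g\|_{L^2}\leq\|S\|_{L^\infty}\|\om\|_{\Hm}$.

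\section*{Appendix}

We prove here the kernel bound used in Theorem \ref{coupled}. It is known, see \cite[Proposition 2.2]{ILNS} and the discussion in \cite[Section 4]{BS}. The reduction to \eqref{licht} below is the maximum principle argument of \cite{ILNS}. Estimate \eqref{licht} is classical, and we derive it from two more applications of the maximum principle.

\begin{proposition}\label{app}
The assertions of Lemma \ref{kernel} on $H_\varphi$ hold for all $\varphi\in\yinfb$.
\end{proposition}

\begin{proof}
Continuity follows from (F1). If $x\in\partial\Om$ and $y\in\Om$, then $K(y,x)=0$, while $K(x,y)$ is tangent and $\nabla\varphi(x)$ is normal to the boundary. So $H_\varphi(x,y)=0$.

The kernel $H_\varphi$ is symmetric and vanishes unless one of its arguments lies in $\supp\varphi$. To bound it, we may therefore fix $y\in\Om\cap\supp\varphi$. Write $2H_\varphi(\cdot,y)=A+D$, with
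\[
A(x)=\nabla\varphi(y)\cdot\bigl(R(x,y)+R(y,x)\bigr),\qquad
D(x)=\bigl(\nabla\varphi(x)-\nabla\varphi(y)\bigr)\cdot K(x,y).
\]
The function $A$ is bounded and harmonic, and it equals $-D$ on $\partial\Om$. Hence $|H_\varphi(\cdot,y)|\leq\sup|D|$. Since $\nabla\varphi$ is Lipschitz, it suffices to prove that
\begin{equation}\label{licht}
|x-y|\,|K(x,y)|\leq C\qquad\text{for }x\in\overline\Om\setminus\{y\},
\end{equation}
with $C$ independent of $y\in\Om\cap\supp\varphi$.

In complex notation, the left-hand side is the modulus of $(x-y)(\partial_{x_1}-i\partial_{x_2})G(x,y)$. This function of $x$ is holomorphic, has a removable singularity at $y$ and tends to zero at infinity. So we need only consider $x\in\partial\Om$. There is $r>0$, depending only on $\Om$, such that $x$ lies on the boundary of a disk $B(c;r)$ contained in an obstacle. Let $G'$ be the Green's function of the exterior of this disk. By the maximum principle, $G'(\cdot,y)\leq G(\cdot,y)\leq0$ in $\Om$, and both functions vanish at $x$. Comparing normal derivatives, and using the Poisson kernel of the exterior of a disk, we obtain
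\[
|K(x,y)|\leq\frac{|y-c|^2-r^2}{2\pi r|x-y|^2}\leq\frac1{\pi|x-y|}+\frac1{2\pi r},
\]
because $|y-c|\leq r+|x-y|$. As $\partial\Om$ and $\supp\varphi$ are bounded, \eqref{licht} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. Bravin and F. Sueur, \emph{Existence of weak solutions to the two-dimensional incompressible Euler equations in the presence of sources and sinks}, arXiv:2103.13912.

\bibitem{BB} H. Brezis and F. E. Browder, \emph{A property of Sobolev spaces}, Comm. Partial Differential Equations \textbf{4} (1979), 1077--1083.

\bibitem{Chemin} J.-Y. Chemin, \emph{Perfect incompressible fluids}, Oxford University Press, 1998.

\bibitem{CLNV} P. Constantin, M. C. Lopes Filho, H. J. Nussenzveig Lopes and V. Vicol, \emph{Vorticity measures and the inviscid limit}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 575--593; arXiv:1809.03661.

\bibitem{Delort} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

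\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{ILNS} D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes and F. Sueur, \emph{Weak vorticity formulation for the incompressible 2D Euler equations in domains with boundary}, arXiv:1305.0905.

\bibitem{ILNS20} D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes and F. Sueur, \emph{Weak vorticity formulation of the incompressible 2D Euler equations in bounded domains}, Comm. Partial Differential Equations \textbf{45} (2020), 109--145.

\bibitem{Kikuchi} K. Kikuchi, \emph{Exterior problem for the two-dimensional Euler equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 63--92.

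\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem{LNX01} M. C. Lopes Filho, H. J. Nussenzveig Lopes and Z. Xin, \emph{Existence of vortex sheets with reflection symmetry in two space dimensions}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 235--257.

\bibitem{LNX06} M. C. Lopes Filho, H. J. Nussenzveig Lopes and Z. Xin, \emph{Vortex sheets with reflection symmetry in exterior domains}, J. Differential Equations \textbf{229} (2006), 154--171.

\bibitem{Schochet} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995), 1077--1104.

\end{thebibliography}

\end{document}
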